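# A direct proof of Γ-compactness and bulk–surface decoupling for functionals of Ambrosio–Tortorelli type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bach, Marziani and Zeppieri proved that general heterogeneous phase-field energies Γ-converge, up to subsequences, to a brittle free-discontinuity energy whose two densities are given by separate cell formulas. We give a short proof that checks the two Γ-convergence inequalities directly against these formulas. It uses only standard facts about BV functions and measures. In particular, it needs no fundamental estimate, no integral representation theorem and no earlier Γ-convergence theorem. It also shows that three of the six hypotheses on the surface integrands can be dropped.

## 1. The theorem

### Setting

Fix $n\ge2$, $m\ge1$, $p\in(1,\infty)$ and positive numbers $\varepsilon_k\to0$. Let $\psi:[0,1]\to[0,1]$ be continuous and nondecreasing, with $\psi(1)=1$, and with $\psi(v)=0$ if and only if $v=0$. Let $f_k$ and $g_k$ be Borel functions on $\mathbb R^n\times\mathbb R^{m\times n}$ and $\mathbb R^n\times[0,1]\times\mathbb R^n$. Assume that, with positive constants independent of $k$,

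$$c_1|\xi|^p\le f_k(x,\xi)\le c_2|\xi|^p,\qquad |f_k(x,\xi)-f_k(x,\xi')|\le L\big(1+|\xi|^{p-1}+|\xi'|^{p-1}\big)|\xi-\xi'|, \tag{F}$$

$$c_3\big((1-v)^p+|q|^p\big)\le g_k(x,v,q)\le c_4\big((1-v)^p+|q|^p\big). \tag{G}$$

For $u\in W^{1,p}(A;\mathbb R^m)$ and $v\in W^{1,p}(A;[0,1])$ put

$$F_k(u,v,A)=\int_A\psi(v)f_k(y,\nabla u)\,dy+G_k(v,A),\qquad G_k(v,A)=\frac1{\varepsilon_k}\int_Ag_k(y,v,\varepsilon_k\nabla v)\,dy .$$

Put $F_k(u,v,A)=+\infty$ for all other pairs in $L^0(\mathbb R^n;\mathbb R^m)\times L^0(\mathbb R^n)$. This space carries the topology of convergence in measure on bounded sets.

For $R\in O(n)$, the cube $Q=Q(x,R,\rho)=x+\rho R(-\frac12,\frac12)^n$ has *height function* $t_Q(y)=(y-x)\cdot Re_n$. Write $Q_\rho(x)=Q(x,I,\rho)$ and $Q^\nu_\rho(x)=Q(x,R_\nu,\rho)$. Here $\nu\mapsto R_\nu$ is a fixed Borel map on $\mathbb S^{n-1}$ such that $R_\nu e_n=\nu$ and $Q^{-\nu}_\rho(x)=Q^\nu_\rho(x)$ as sets.

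The **bulk cell problem**, for a matrix or a matrix field $\Xi\in L^p(Q;\mathbb R^{m\times n})$, is

$$\mathbf m^b_k(\Xi,Q)=\inf\Big\{\int_Qf_k(y,\Xi+\nabla\varphi)\,dy:\ \varphi\in W^{1,p}(Q;\mathbb R^m),\ \varphi=0\text{ near }\partial Q\Big\}.$$

For $h>0$, call a pair $w,v\in W^{1,p}(Q;[0,1])$ *$h$-admissible* if $v\nabla w=0$ a.e. in $Q$ and

$$(w,v)=(1_{\{t_Q>0\}},1)\quad\text{in }U\cap Q\cap\{|t_Q|>h\}$$

for some neighbourhood $U$ of $\partial Q$. The **surface cell problem** is

$$\mathbf m^s_k(Q)=\inf\{G_k(v,Q):\ (w,v)\text{ is }\varepsilon_k\text{-admissible}\}.$$

In [BMZ] an $\mathbb R^m$-valued function $u$ with boundary values $0$ and $e_1$ takes the place of $w$. The infimum is the same: take $u=we_1$ in one direction, and truncate $u\cdot e_1$ to $[0,1]$ in the other.

Finally, set

$$f'(x,\xi)=\limsup_{\rho\to0}\liminf_{k\to\infty}\frac{\mathbf m^b_k(\xi,Q_\rho(x))}{\rho^n},\qquad g'(x,\nu)=\limsup_{\rho\to0}\liminf_{k\to\infty}\frac{\mathbf m^s_k(Q^\nu_\rho(x))}{\rho^{n-1}},$$

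and define $f''$ and $g''$ in the same way with $\limsup_k$ in place of $\liminf_k$.

**Theorem.** *Assume (F) and (G). There is a subsequence along which the following hold.*

1. *$f'=f''=:f_\infty$ and $g'=g''=:g_\infty$ at every point, and these functions are finite and Borel.*
2. *For every bounded open set $A$ with Lipschitz boundary, $F_k(\cdot,\cdot,A)$ Γ-converges in $L^0(\mathbb R^n;\mathbb R^m)\times L^0(\mathbb R^n)$ to the functional given by*
$$F(u,v,A)=\int_Af_\infty(y,\nabla u)\,dy+\int_{S_u\cap A}g_\infty(y,\nu_u)\,d\mathcal H^{n-1}$$
*if $u\in GSBV^p(A;\mathbb R^m)$ and $v=1$ a.e. in $A$, and by $+\infty$ otherwise.*

### Previous results

The model case is due to Ambrosio and Tortorelli [AT], and its vectorial version to Focardi [Fo]. For sharp-interface energies, bulk–surface decoupling was proved by Braides, Defranceschi and Vitali [BDV], by Giacomini and Ponsiglione [GP], and by Cagnetti, Dal Maso, Scardia and Zeppieri [CDSZ].

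The theorem above is the main result of Bach, Marziani and Zeppieri [BMZ, Theorem 3.1]. They assume in addition that $g_k$ is locally Lipschitz in $(v,q)$, monotone in $v$, and minimal at $q=0$ (their (g4)–(g6)). To our knowledge theirs is the only proof. It has four parts.

- An abstract Γ-limit is obtained from a fundamental estimate, the localisation method and the Γ-convergence theorem of [Fo].
- The limit is written as an integral using the representation theorem of [BFLM], after a perturbation and truncation argument.
- The bulk density is identified by reduction to the decoupling theorem of [CDSZ].
- The surface density is identified through a chain of auxiliary minimum problems. A separate argument gives the measurability of $g'$ and $g''$.

Later work on related energies, such as [BEMZ] and [BDSTV], also proceeds by localisation and integral representation.

### What is new

We never construct an abstract limit, and we use no result of [BMZ], [BFLM], [CDSZ], [Fo] or [AT]. Nor do we use a density theorem in $SBV$. The proof has three parts.

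- **The subsequence (§3).** One comparison between nested cubes gives all of assertion 1, including measurability.
- **The lower bound (§4).** Three explicit operations turn an arbitrary pair into a competitor for the surface cell problem (Lemma 4). Closeness in measure to a jump suffices, so no fundamental estimate is needed. The bulk term is treated by one Lipschitz truncation.
- **The upper bound (§5).** Interpolating local medians gives explicit approximations of any bounded $SBV^p$ function. We insert the surface cell minimisers into these approximations and then add the bulk cell minimisers.

As a by-product, (g4)–(g6) are not needed. The stochastic homogenisation result of [BMZ] is an application of the theorem and is not revisited here.

Several ideas are borrowed. Blow-up is due to Fonseca and Müller [FM]; see [BMS] for its use in homogenisation. Covering by cubes that carry almost minimisers is as in [BFLM]. Lipschitz truncation in this role goes back to [AF] and, in $SBV$, to [A]. Step 2 of Lemma 4 is an averaging argument in the manner of De Giorgi, and Step 3 is a version of the level-set cut in [BMZ, §7], which follows [Gi]. The use of medians comes from [DCL], and that of discarding bad cells from [Ch]. The folding in §5 is modelled on the jump transfer of [FL].

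## 2. Notation and standard facts

We write $\varepsilon=\varepsilon_k$ and $\langle t\rangle=\min\{\max\{t,0\},1\}$. The map $T_M$ truncates each component to $[-M,M]$. The open $\varepsilon$-neighbourhood of a set $\Sigma$ is $N_\varepsilon(\Sigma)$, and $\mathcal M$ is the Hardy–Littlewood maximal operator. Constants $C$ depend only on $n,m,p$ and the constants in (F) and (G); other dependences are shown by subscripts.

We use freely the coarea formula, the relative isoperimetric inequality, the maximal inequalities and the locality of approximate gradients. We also use the following facts.

**(T1) Truncation** ([AFP, §4.5], [DFT, §2]). A function $u$ lies in $GSBV^p(A;\mathbb R^m)$ if and only if $T_Mu\in SBV^p(A;\mathbb R^m)$ for all $M$, with $\|\nabla T_Mu\|_p+\mathcal H^{n-1}(S_{T_Mu})$ bounded in $M$. In that case $S_u$ is countably rectifiable. Up to $\mathcal H^{n-1}$-null sets it is the increasing union of the jump sets of the $T_Mu$, with the same normals.

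**(T2) Ambrosio's closure theorem** ([AFP, Theorems 4.7, 4.8]). Suppose that $z_k\in SBV^p(A;\mathbb R^m)$ are uniformly bounded, $z_k\to z$ in measure, and $\|\nabla z_k\|_p+\mathcal H^{n-1}(S_{z_k})\le K$. Then $z\in SBV^p(A;\mathbb R^m)$, with the same bound $K$.

**(T3) Differentiation on a rectifiable set** ([AFP, Theorems 2.22, 2.83]). Let $u\in GSBV^p$ and $\sigma=\mathcal H^{n-1}\llcorner S_u$. Let $\mu$ be a finite measure and $\gamma=d\mu/d\sigma$. For $\sigma$-a.e. $x$, the measures $\rho^{1-n}\mu(x+\rho\,\cdot)$ converge locally weakly* to $\gamma(x)\mathcal H^{n-1}\llcorner\nu_u(x)^\perp$ as $\rho\to0$. Hence, for $Q=Q_\rho^{\nu_u(x)}(x)$ and every $\eta>0$,

$$\frac{\mu(Q)}{\rho^{n-1}}\to\gamma(x),\qquad \frac{\mu(\overline Q)}{\rho^{n-1}}\to\gamma(x),\qquad \frac{\mu(\overline Q\cap\{|t_Q|\ge\eta\rho\})}{\rho^{n-1}}\to0 .$$

**(T4) Lipschitz truncation** ([EG, §6.6.2]). If $z\in BV(\mathbb R^n;\mathbb R^m)$ and $\lambda>0$, then $z$ agrees a.e. on $\{\mathcal M|Dz|\le\lambda\}$ with a $C\lambda$-Lipschitz map on $\mathbb R^n$.

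**(T5) Vitali's theorem** ([Fa, Theorem 1.10]). Let $d\in\{n-1,n\}$. Suppose that each point of an $\mathcal H^d$-measurable set $E$ lies in arbitrarily small members of a family of closed cubes. Then there is a countable disjoint subfamily, with sides $\rho_i$, which either covers $\mathcal H^d$-almost all of $E$ or has $\sum\rho_i^d=\infty$.

**(T6) Extension.** If $A$ is bounded and Lipschitz, every bounded $u\in SBV^p(A;\mathbb R^m)$ has a bounded extension in $SBV^p(\mathbb R^n;\mathbb R^m)$ with $\mathcal H^{n-1}(S_u\cap\partial A)=0$. This is the usual extension by local reflection and a partition of unity, as in [AFP, Proposition 3.21].

## 3. The cell problems

### Cutting

Let $\Omega$ be bounded and open, $v\in W^{1,p}(\Omega;[0,1])$ and $0\le d\in W^{1,p}(\Omega)$. The upper bound in (G) gives

$$G_k(v\wedge d,\Omega)\le G_k(v,\Omega)+\frac{c_4}{\varepsilon}\int_{\{d<v\}}\big(1+|\varepsilon\nabla d|^p\big)\,dy. \tag{1}$$

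**Lemma 1 (cutting along a set).** *Let $\Sigma\subset\mathbb R^n$, and let $u,v$ be of class $W^{1,p}$ on $\Omega\setminus\overline\Sigma$, with $0\le v\le1$. Put $d=\operatorname{dist}(\cdot,\Sigma)/\varepsilon$ and*

$$\tilde u=\langle4d-1\rangle\,u,\qquad \tilde v=v\wedge\langle2d-1\rangle,$$

*both extended by $0$ on $\overline\Sigma$. Then $(\tilde u,\tilde v)$ is of class $W^{1,p}$ on $\Omega$ and equals $(u,v)$ outside $N_\varepsilon(\Sigma)$. Moreover $\nabla\tilde u=\nabla u$ a.e. on $\{\tilde v>0\}$, and*

$$G_k(\tilde v,\Omega)\le G_k(v,\Omega\setminus\overline\Sigma)+C\varepsilon^{-1}|N_\varepsilon(\Sigma)|.$$

*Proof.* Both functions vanish on $\{d<\frac14\}$, and $\tilde u=u$ on the open set $\{d>\frac12\}\supset\{\tilde v>0\}$. The estimate follows from (1) on $\Omega\setminus\overline\Sigma$ and from $g_k(y,0,0)\le c_4$ on $\overline\Sigma$. ∎

Cutting preserves the constraint $v\nabla w=0$. Cutting $(1_{\{t_Q>0\}},1)$ along $\overline Q\cap\{t_Q=0\}$, and testing the bulk problem with $\varphi=0$, we get for cubes of side $\rho\ge\varepsilon$

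$$\mathbf m^s_k(Q)\le C\rho^{n-1},\qquad \mathbf m^b_k(\xi,Q)\le c_2|\xi|^p\rho^n. \tag{2}$$

### Comparing cubes

Put $c=1/(8\sqrt n)$.

**Lemma 2.** *Let $0<\eta<1$, $Q=Q(x,R,\rho)$ and $Q'=Q(x',R',(1+\eta)\rho)$, where $|x-x'|<c\eta\rho$ and $|R-R'|<c\eta$. If $\varepsilon<\eta\rho/4$, every $2\eta\rho$-admissible pair $(w,v)$ on $Q$ satisfies*

$$\mathbf m^s_k(Q')\le G_k(v,Q)+C\eta\rho^{n-1}.$$

*In particular, $\mathbf m^s_k(Q')\le\mathbf m^s_k(Q)+C\eta\rho^{n-1}$.*

*Proof.* For $y\in\overline Q\cup\overline{Q'}$, the coordinate vectors $R^T(y-x)$ and $R'^T(y-x')$ differ by less than $\eta\rho/4$. Hence

$$Q(x',R',(1-\tfrac\eta2)\rho)\subset Q\subset Q(x',R',(1+\tfrac\eta2)\rho),$$

and $t_Q$, $t_{Q'}$ have the same sign on $\overline Q\cap\{|t_Q|>2\eta\rho\}$. Extend $(w,v)$ to $Q'\setminus Q$ by $(1_{\{t_{Q'}>0\}},1)$. The extended pair is of class $W^{1,p}$ off the compact set

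$$\Sigma=\big(\partial Q\cap\{|t_Q|\le2\eta\rho\}\big)\cup\big((\overline{Q'}\setminus Q)\cap\{t_{Q'}=0\}\big).$$

This set is covered by $C$ rectangles of dimension $n-1$, each with one side at most $4\eta\rho$ and the others at most $2\rho$. So $|N_\varepsilon(\Sigma)|\le C\varepsilon\eta\rho^{n-1}$.

Cut along $\Sigma$. Since $\operatorname{dist}(Q,\partial Q')>\varepsilon$, nothing changes near $\partial Q'$ in $\{|t_{Q'}|>\varepsilon\}$. The new pair is therefore $\varepsilon$-admissible on $Q'$, and Lemma 1 gives the estimate. ∎

For the bulk term, (F) and Hölder's inequality give, with norms in $L^p(E)$,

$$\Big|\int_Ef_k(y,\Xi)\,dy-\int_Ef_k(y,\Xi')\,dy\Big|\le C\big(|E|^{1/p}+\|\Xi\|+\|\Xi'\|\big)^{p-1}\|\Xi-\Xi'\|. \tag{3}$$

In $\mathbf m^b_k(\Xi,Q)$ it suffices to consider competitors that do at least as well as $\varphi=0$. These satisfy $\|\Xi+\nabla\varphi\|\le C\|\Xi\|$. So (3) yields, with norms in $L^p(Q)$,

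$$|\mathbf m^b_k(\Xi,Q)-\mathbf m^b_k(\Xi',Q)|\le C\big(|Q|^{1/p}+\|\Xi\|+\|\Xi'\|\big)^{p-1}\|\Xi-\Xi'\|. \tag{4}$$

### Proof of assertion 1

We treat both cell problems at once. Let $a_k(x,\pi,\rho)$ denote either

$$\rho^{-n}\mathbf m^b_k(\pi,Q_\rho(x))\ \ \text{with }\pi\in X=\mathbb R^{m\times n},\qquad\text{or}\qquad \rho^{1-n}\mathbf m^s_k(Q(x,\pi,\rho))\ \ \text{with }\pi\in X=O(n).$$

If $0<\eta<1$, $|x-x'|<c\eta\rho$ and $|\pi-\pi'|<c\eta$, then for large $k$

$$a_k(x',\pi',(1+\eta)\rho)\le a_k(x,\pi,\rho)+C(1+|\pi|^p)\eta. \tag{5}$$

In the surface case this is Lemma 2. In the bulk case, use (4) on the smaller cube and extend $\varphi$ by zero.

Let $X_0\subset X$ be countable and dense, and let $\mathcal D=\mathbb Q^n\times X_0\times\mathbb Q_{>0}$. By (2) we can choose a subsequence along which, in both cases, $a_k$ converges at every point of $\mathcal D$. Call the limit $a$. **This is the subsequence of the theorem.** Define

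$$a^\eta(x,\pi)=\sup\big\{a(y,\varpi,r):\ (y,\varpi,r)\in\mathcal D,\ r<\eta,\ |y-x|<c\eta r/2,\ |\varpi-\pi|<c\eta\big\}.$$

The conditions on $(x,\pi)$ are open, so $a^\eta$ is lower semicontinuous. It is also monotone in $\eta$, so $a^0=\lim_{\eta\to0}a^\eta$ exists and is Borel.

For each $(y,\varpi,r)$ in this supremum, apply (5) with $\rho=r/(1+\eta)$ and $(x',\pi')=(y,\varpi)$. This gives

$$a^\eta(x,\pi)\le\sup_{\rho<\eta}\liminf_ka_k(x,\pi,\rho)+C_\pi\eta .$$

Conversely, write any $\rho<\eta$ as $(1+\eta')r$ with $r$ rational and $0<\eta'<\eta$. Choose $(y,\varpi,r)\in\mathcal D$ with $|y-x|<c\eta'r/2$ and $|\varpi-\pi|<c\eta'$. Then (5) gives

$$\limsup_ka_k(x,\pi,\rho)\le a(y,\varpi,r)+C_\pi\eta\le a^\eta(x,\pi)+C_\pi\eta .$$

Letting $\eta\to0$, we obtain

$$\limsup_{\rho\to0}\limsup_ka_k(x,\pi,\rho)\le a^0(x,\pi)\le\limsup_{\rho\to0}\liminf_ka_k(x,\pi,\rho).$$

So the three quantities are equal, and they are finite by (2). Since $\nu\mapsto R_\nu$ is Borel, assertion 1 follows. ∎

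By (2), $f_\infty(x,\xi)\le c_2|\xi|^p$ and $g_\infty\le C$. If $x$ is an $L^p$-Lebesgue point of a field $\Xi$, then (4) with $\Xi'\equiv\Xi(x)$ gives

$$f_\infty(x,\Xi(x))=\limsup_{\rho\to0}\liminf_k\frac{\mathbf m^b_k(\Xi,Q_\rho(x))}{\rho^n}=\limsup_{\rho\to0}\limsup_k\frac{\mathbf m^b_k(\Xi,Q_\rho(x))}{\rho^n}. \tag{6}$$

Because $f'=f''$ and $g'=g''$, passing to a further subsequence changes neither $f_\infty$ nor $g_\infty$.

## 4. The lower bound

Let $(u_k,v_k)\to(u,v)$ in measure on $A$. We prove that $F(u,v,A)\le\liminf_kF_k(u_k,v_k,A)$. After passing to a subsequence, we may assume that the energies are bounded and converge. We may also assume that the measures $\mu_k=F_k(u_k,v_k,\cdot)$ converge weakly* in $A$ to a measure $\mu$. Then $\mu(A)\le\lim_k\mu_k(A)$, and $\limsup_k\mu_k(K)\le\mu(K)$ for compact $K\subset A$.

### The domain

By (G), $\int_A(1-v_k)^p\le C\varepsilon\mu_k(A)$, so $v=1$ a.e. in $A$. By Young's inequality, $\int_A(1-v_k)^{p-1}|\nabla v_k|\le C\mu_k(A)$.

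Fix $r\in(0,1)$. The coarea formula provides levels $r_k\in(r,\frac{1+r}2)$ such that the sets $E_k=A\cap\{v_k>r_k\}$ satisfy

$$\sup_k\operatorname{Per}(E_k,A)<\infty,\qquad|A\setminus E_k|\to0,\qquad\psi(v_k)\ge\psi(r)>0\ \text{ on }E_k. \tag{7}$$

In particular, $1_{E_k}\nabla u_k$ is bounded in $L^p$. So (T2) applies to $1_{E_k}T_Mu_k\to T_Mu$, with $K$ independent of $M$. By (T1), $u\in GSBV^p(A;\mathbb R^m)$.

Put $\sigma=\mathcal H^{n-1}\llcorner(S_u\cap A)$. Since $\sigma\perp\mathcal L^n$, it remains to prove that

$$\frac{d\mu}{d\mathcal L^n}\ge f_\infty(\cdot,\nabla u)\quad\mathcal L^n\text{-a.e. in }A,\qquad\qquad\frac{d\mu}{d\sigma}\ge g_\infty(\cdot,\nu_u)\quad\sigma\text{-a.e.} \tag{8}$$

### The bulk inequality

By (6) and the differentiation theorem for measures, it suffices to show that

$$\liminf_k\mathbf m^b_k(\nabla u,Q)\le\mu(\overline Q)\qquad\text{for every cube }Q\Subset A. \tag{9}$$

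Since $u_k-T_ku\to0$ in measure, there are positive $\delta_k\to0$ with $|Q\cap\{|u_k-T_ku|>\delta_k\}|\to0$. Define

$$z_k=1_{E_k\cap Q}\,T_{\delta_k}(u_k-T_ku)\in SBV(\mathbb R^n;\mathbb R^m).$$

By (7), $\nabla z_k$ is bounded in $L^p$. The jumps of $z_k$ have size at most $C\delta_k$, and they lie in the set $A\cap(S_u\cup\partial^*E_k\cup\partial Q)$, whose $\mathcal H^{n-1}$-measure is bounded. Hence $|D^sz_k|(\mathbb R^n)\to0$.

Fix $\lambda\ge1$. By (T4), $z_k$ agrees a.e. with a $C\lambda$-Lipschitz map outside

$$\{\mathcal M|\nabla z_k|>\lambda\}\cup\{\mathcal M|D^sz_k|>\lambda\}.$$

The measure of the second set tends to $0$ by the weak maximal inequality. Truncate the components of the Lipschitz map at the variable level $(\operatorname{dist}(y,\mathbb R^n\setminus Q)-\delta_k)^+$. The result $\varphi_k$ is $C\lambda$-Lipschitz and vanishes near $\partial Q$. At points of $Q$ at distance at least $2\delta_k$ from $\partial Q$, this truncation leaves values in $[-\delta_k,\delta_k]^m$ unchanged.

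Consequently $u+\varphi_k=u_k$ on a set $W_k\subset Q\cap E_k$ with

$$|Q\setminus W_k|\le|\{\mathcal M|\nabla z_k|>\lambda\}|+o(1)\qquad(k\to\infty).$$

We have $\nabla u+\nabla\varphi_k=\nabla u_k$ a.e. on $W_k$. Testing with $\varphi_k$ therefore gives

$$\mathbf m^b_k(\nabla u,Q)\le\frac{\mu_k(Q)}{\psi(r)}+C\lambda^p|Q\setminus W_k|+C\int_{Q\cap\{|\nabla u|>\lambda\}}|\nabla u|^p\,dy. \tag{10}$$

Let $\omega(\lambda)=\liminf_k\lambda^p|\{\mathcal M|\nabla z_k|>\lambda\}|$. By Fatou's lemma and the $L^p$ maximal inequality,

$$\int_1^\infty\omega(\lambda)\frac{d\lambda}\lambda\le C\sup_k\|\nabla z_k\|_p^p<\infty .$$

So $\omega(\lambda_j)\to0$ for some sequence $\lambda_j\to\infty$. In (10) take $\lambda=\lambda_j$ and the lower limit in $k$. Then let $j\to\infty$, and finally $r\to1$. This proves (9).

### The surface inequality

The next lemma concerns a fixed $k$ and arbitrary functions.

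**Lemma 3 (averaging).** *Let $I\subset\mathbb R$ contain $N$ disjoint intervals, let $z$ be measurable, and let $e\ge0$ be integrable. Then one of the intervals, $J$, satisfies $\int_{\{z\in J\}}e\le\frac1N\int_{\{z\in I\}}e$.*

*Proof.* The $N$ sets $\{z\in J\}$ are disjoint subsets of $\{z\in I\}$. ∎

**Lemma 4 (making a pair admissible).** *Let $Q$ be a cube, $t=t_Q$ and $\chi=1_{\{t>0\}}$. Let $h\ge6\varepsilon$, $N\in\mathbb N$ and $z,v\in W^{1,p}(Q;[0,1])$. Then there is a $2h$-admissible pair $(w,v^*)$ on $Q$ with*

$$\begin{aligned}G_k(v^*,Q)\le{}&\Big(1+\frac CN\Big)\Big(G_k(v,Q)+C\,G_k(v,Q\cap\{|t|\ge h\})+C\varepsilon^{p-1}h^{-p}|Q|\Big)\\&+\frac Ch\int_Q|z-\chi|\,dy+C_{N,\psi}\,h^{p-1}\int_Q\psi(v)|\nabla z|^p\,dy .\end{aligned}$$

*Proof.* **Step 1: impose the boundary values.** Put

$$z_1=\langle z+t/h\rangle,\qquad v_1=v\vee\langle|t|/h-1\rangle .$$

Then $|z_1-\chi|\le|z-\chi|$, and $z_1=\chi$ where $|t|\ge h$. Also $v_1=v$ where $|t|\le h$, and $v_1=1$ where $|t|\ge2h$. On $\{v_1>v\}$ we have $g_k(y,v_1,\varepsilon\nabla v_1)\le c_4((1-v)^p+(\varepsilon/h)^p)$. Hence

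$$G_k(v_1,Q)\le G_k(v,Q)+C\,G_k(v,Q\cap\{|t|\ge h\})+C\varepsilon^{p-1}h^{-p}|Q|. \tag{11}$$

**Step 2: cut along a level of $v_1$.** This isolates the region where $v$ is too small to control $\nabla z$. By Lemma 3 there is $s\in\{4^{-2},\dots,4^{-N-1}\}$ such that the layer $\Lambda=\{s<v_1<4s\}$ satisfies $G_k(v_1,\Lambda)\le G_k(v_1,Q)/N$. Put

$$v_2=v_1\wedge4\operatorname{dist}(v_1,[2s,3s]),\qquad z_2=\langle v_1/s-2\rangle\,z_1 .$$

Then $\{v_2<v_1\}\subset\Lambda$, and $1-v_1\ge\frac34$ on $\Lambda$. So (1) and the lower bound in (G) give

$$G_k(v_2,Q)\le G_k(v_1,Q)+C\,G_k(v_1,\Lambda)\le(1+C/N)\,G_k(v_1,Q). \tag{12}$$

Consider $D=\{v_2>0\}\cap\{\frac14\le z_2\le\frac34\}$. On $D$ we have $v_1>2s$ because $z_2>0$, and hence $v_1>3s$ because $v_2>0$. Thus $z_2=z_1\in[\frac14,\frac34]$ on $D$, which forces $|t|<h$. So, a.e. on $D$,

$$v=v_1>4^{-N-1},\qquad|z-\chi|\ge\tfrac14,\qquad|\nabla z_2|\le|\nabla z|+1/h .$$

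It follows that

$$\Theta:=\int_D\big(1+h^p|\nabla z_2|^p\big)\,dy\le C\int_Q|z-\chi|\,dy+\frac{Ch^p}{\psi(4^{-N-1})}\int_Q\psi(v)|\nabla z|^p\,dy. \tag{13}$$

**Step 3: cut along a level of $z_2$.** Let $\tau=\varepsilon/h\le\frac16$. The interval $[\frac14,\frac34]$ contains at least $1/(12\tau)$ disjoint open intervals of length $3\tau$. By Lemma 3, for one of them, $J=(b-\tau,b+2\tau)$, the set $D\cap\{z_2\in J\}$ contributes at most $12\tau\Theta$ to $\Theta$. Put

$$w=\langle(z_2-b)/\tau\rangle,\qquad d=\operatorname{dist}(z_2,[b,b+\tau])/\tau,\qquad v^*=v_2\wedge d .$$

Then $\nabla w=0$ a.e. on $\{d>0\}$, so $v^*\nabla w=0$. Where $|t|\ge2h$ we have $(z_2,v_2)=(\chi,1)$, and hence $(w,v^*)=(\chi,1)$. So $(w,v^*)$ is $2h$-admissible.

Finally, $\{d<v_2\}\subset D\cap\{z_2\in J\}$ and $\varepsilon|\nabla d|\le h|\nabla z_2|$. By (1),

$$G_k(v^*,Q)\le G_k(v_2,Q)+12c_4\,\Theta/h .$$

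Together with (11)–(13), this proves the lemma. ∎

We now prove the second inequality in (8). Let $\gamma=d\mu/d\sigma$. At $\sigma$-a.e. $x$, the conclusion of (T3) holds, and by (T1) some $T_Mu$ has one-sided limits $a^+\ne a^-$ with normal $\nu=\nu_u(x)$. Fix such an $x$ and define the Lipschitz function

$$\theta(\zeta)=\Big\langle\frac{(T_M\zeta-a^-)\cdot(a^+-a^-)}{|a^+-a^-|^2}\Big\rangle,\qquad\zeta\in\mathbb R^m .$$

For $Q=Q^\nu_\rho(x)$ we then have $\int_Q|\theta(u)-\chi|\,dy=o(\rho^n)$ as $\rho\to0$.

Fix $\eta\in(0,1)$, $N\in\mathbb N$ and $\rho$ so small that $Q\Subset A$. Apply Lemma 4 to $(\theta(u_k),v_k)$ with $h=\eta\rho$, and then Lemma 2 to the resulting pair. Letting $k\to\infty$ gives

$$\begin{aligned}\limsup_k\mathbf m^s_k(Q^\nu_{(1+\eta)\rho}(x))\le{}&\Big(1+\frac CN\Big)\mu(\overline Q)+C\eta\rho^{n-1}\\&+C\mu(\overline Q\cap\{|t_Q|\ge\eta\rho\})+\frac C{\eta\rho}\int_Q|\theta(u)-\chi|\,dy+C_{N,\psi,\theta}\,\rho^{p-1}\mu(\overline Q).\end{aligned}$$

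The three terms in the second line are $o(\rho^{n-1})$; for the last one we use $p>1$. Dividing by $\rho^{n-1}$ and letting $\rho\to0$, we get

$$g_\infty(x,\nu)\le(1+C/N)\gamma(x)+C\eta .$$

Let $N\to\infty$ and $\eta\to0$. This proves (8), and with it the lower bound. ∎

## 5. The upper bound

Let $u\in GSBV^p(A;\mathbb R^m)$ and $v=1$ in $A$. We only need to construct recovery sequences in $A$, since outside $A$ they can be taken equal to $(u,v)$. By (T1),

$$F(T_Mu,v,A)\le F(u,v,A)+c_2\int_{A\cap\{|u|>M\}}|\nabla u|^p\,dy .$$

The upper Γ-limit is lower semicontinuous, so we may assume that $u$ is bounded. Extend $u|_A$ by (T6) and put $\sigma=\mathcal H^{n-1}\llcorner S_u$. This is a finite measure on $\mathbb R^n$ with $\sigma(\partial A)=0$.

### Interpolating medians

**Lemma 5.** *There are bounded Lipschitz maps $\bar u_k:\mathbb R^n\to\mathbb R^m$, sets $Z_k\subset\mathbb R^n$, and a function $H\in L^p(\mathbb R^n)$ with $H\ge|\nabla u|$ a.e., such that:*

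- (a) *$\bar u_k\to u$ and $\nabla\bar u_k\to\nabla u$ a.e.;*
- (b) *$|\nabla\bar u_k|\le H$ a.e. outside $Z_k$;*
- (c) *$\limsup_k\varepsilon^{-1}|N_\varepsilon(Z_k\cap K)|\le C\sigma(K)$ for every compact $K$.*

*Proof.* We work with one component of $u$ at a time, keeping the same measure $\sigma$. For each vertex $z$ of the grid $\frac{\varepsilon}{2\sqrt n}\mathbb Z^n$, let $a_z$ be a median of $u$ on $B_{\varepsilon/2}(z)$. Let $\bar u_k$ be the multilinear interpolation of these values on each cell. If $z$ is a vertex of the cell containing $x$, then $B_{\varepsilon/2}(z)\subset B_\varepsilon(x)$.

(a) Almost every $x$ lies on no face of any of the grids and is a point of approximate differentiability of $u$. Let $\ell$ be the affine approximation of $u$ at such an $x$, let $z$ be a vertex of its cell, and let $\delta>0$. The set $\{\ell<\ell(z)+\delta\varepsilon\}$ fills a fraction of $B_{\varepsilon/2}(z)$ that exceeds $\frac12$ and does not depend on $k$ or $z$. Also $|u-\ell|<\delta\varepsilon$ outside a fraction of that ball which tends to $0$. So $a_z\le\ell(z)+2\delta\varepsilon$ for large $k$.

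The symmetric argument gives $a_z=\ell(z)+o(\varepsilon)$. Since multilinear interpolation reproduces $\ell$, (a) follows.

(b) Let $z,z'$ be vertices of the cell containing $x$, and let $a_z<s<a_{z'}$. Then $\{u>s\}$ and its complement each fill at least the fraction $2^{-n-1}$ of $B_\varepsilon(x)$. The relative isoperimetric inequality gives

$$\mathcal H^{n-1}(\partial^*\{u>s\}\cap B_\varepsilon(x))\ge2\kappa\varepsilon^{n-1}$$

for some $\kappa=\kappa(n)>0$. Define

$$Z_k=\{x:\ \sigma(B_\varepsilon(x))>\kappa\varepsilon^{n-1}\}.$$

If $x\notin Z_k$, a part of this boundary of measure at least $\kappa\varepsilon^{n-1}$ lies outside $S_u$. Integrating in $s$, the coarea formula gives

$$\kappa\varepsilon^{n-1}|a_z-a_{z'}|\le|Du|(B_\varepsilon(x)\setminus S_u)=\int_{B_\varepsilon(x)}|\nabla u|\,dy .$$

Hence $|\nabla\bar u_k(x)|\le C\varepsilon^{-1}\max_{z,z'}|a_z-a_{z'}|\le C\mathcal M|\nabla u|(x)$. Take $H=C\mathcal M|\nabla u|$.

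(c) Every $y\in N_\varepsilon(Z_k\cap K)$ satisfies $\sigma(B_{2\varepsilon}(y)\cap N_\varepsilon(K))>\kappa\varepsilon^{n-1}$. Integrating in $y$ and using Fubini's theorem gives

$$\kappa\varepsilon^{n-1}|N_\varepsilon(Z_k\cap K)|\le|B_{2\varepsilon}|\,\sigma(N_\varepsilon(K)).$$

Since $\sigma(N_\varepsilon(K))\to\sigma(K)$, (c) follows. ∎

### Recovering the surface energy

**Lemma 6.** *There are $u_k\in W^{1,p}(A;\mathbb R^m)$ and $v_k\in W^{1,p}(A;[0,1])$ such that $(u_k,v_k)\to(u,1)$ in measure and*

$$\limsup_kG_k(v_k,A)\le\int_Ag_\infty(y,\nu_u)\,d\sigma,\qquad\int_{A\cap\{v_k>0\}}|\nabla u_k-\nabla u|^p\,dy\to0 .$$

*Proof.* Fix $\eta\in(0,\frac16)$.

**Covering.** Apply (T3) to $\sigma$ and to $g_\infty(\cdot,\nu_u)\sigma$, and recall that $g_\infty=g''$. For $\sigma$-a.e. $x\in A$ and all small $\rho<\eta$ outside a countable set, the cube $Q=Q^{\nu_u(x)}_\rho(x)\Subset A$ satisfies

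$$\sigma(\partial Q)=0,\qquad\rho^{n-1}\le2\sigma(Q),\qquad\sigma(\overline Q\cap\{|t_Q|\ge\eta\rho\})\le\eta\rho^{n-1},$$

$$\limsup_k\mathbf m^s_k(Q)\le\int_Qg_\infty(y,\nu_u)\,d\sigma+\eta\rho^{n-1}. \tag{14}$$

Any disjoint family of such cubes has $\sum\rho_i^{n-1}\le2\sigma(A)<\infty$. So (T5) gives finitely many of them, $Q_i$, with disjoint closures, such that

$$P=\bigcup_iQ_i,\qquad K_0=\overline A\setminus P\qquad\text{satisfy}\qquad|P|\le2\eta\sigma(A),\qquad\sigma(K_0)\le\eta .$$

Let $\rho_i$, $\nu_i$ and $t_i$ be the side, normal and height function of $Q_i$. For large $k$ we have $\varepsilon<\eta\rho_i$ for all $i$. Choose $\varepsilon$-admissible pairs $(w_{ik},v_{ik})$ on $Q_i$ with $G_k(v_{ik},Q_i)\le\mathbf m^s_k(Q_i)+1/k$.

**Folding.** The crack described by $(w_{ik},v_{ik})$ may run anywhere in $Q_i$. We therefore extend the values of $\bar u_k$ from each side of the central slab to the whole cube. Put

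$$K_i^\pm=\overline{Q_i}\cap\{\pm t_i\ge\eta\rho_i\},\qquad\Phi_i^\pm(y)=y\pm\tfrac32\big(\eta\rho_i\mp t_i(y)\big)^+\nu_i .$$

The map $\Phi_i^\pm$ is the identity on the half-space $\{\pm t_i\ge\eta\rho_i\}$. It reflects the other half-space onto this one, contracting heights by the factor $\frac12$. So it is $1$-Lipschitz, and

$$\int_{\mathbb R^n}\phi\circ\Phi_i^\pm\,dy\le3\int_{\mathbb R^n}\phi\,dy\qquad\text{for all measurable }\phi\ge0. \tag{15}$$

Since $\eta<\frac16$, it maps $Q_i$ into $K_i^\pm$. Define $(U_k,V_k)=(\bar u_k,1)$ in $A\setminus P$, and

$$U_k=w_{ik}\,(\bar u_k\circ\Phi_i^+)+(1-w_{ik})\,(\bar u_k\circ\Phi_i^-),\qquad V_k=v_{ik}\qquad\text{in }Q_i .$$

Let $\Gamma_i=\partial Q_i\cap\{|t_i|\le\eta\rho_i\}$. Near each point of $\partial Q_i\setminus\Gamma_i$, admissibility gives $(U_k,V_k)=(\bar u_k,1)$. So $(U_k,V_k)$ is of class $W^{1,p}$ on $A\setminus\bigcup_i\Gamma_i$.

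**Cutting.** Let $(u_k,v_k)$ be obtained from $(U_k,V_k)$ by Lemma 1, with

$$\Sigma_k=(Z_k\cap K_0)\ \cup\ \bigcup_i\Gamma_i\ \cup\ \bigcup_{i,\pm}(\Phi_i^\pm)^{-1}(Z_k\cap K_i^\pm).$$

For a $1$-Lipschitz map $\Phi$ we have $N_\varepsilon(\Phi^{-1}(E))\subset\Phi^{-1}(N_\varepsilon(E))$. So (15) and Lemma 5(c) give

$$\limsup_k\frac{|N_\varepsilon(\Sigma_k)|}\varepsilon\le C\sigma(K_0)+C\sum_i\big(\eta\rho_i^{n-1}+\sigma(K_i^+)+\sigma(K_i^-)\big)\le C\eta(1+\sigma(A)).$$

By Lemma 1 and (14),

$$\limsup_kG_k(v_k,A)\le\int_Ag_\infty(y,\nu_u)\,d\sigma+C\eta(1+\sigma(A)). \tag{16}$$

In particular $v_k\to1$ in $L^p(A)$. Since $|N_\varepsilon(\Sigma_k)|\to0$, Lemma 5(a) shows that $u_k\to u$ in measure on $A\setminus P$.

**The gradients.** At a.e. $y$ with $v_k(y)>0$ we have $y\notin\Sigma_k$, $V_k(y)>0$ and $\nabla u_k(y)=\nabla U_k(y)$. There are two cases.

- If $y\in A\setminus P$, then $y\notin Z_k$. So $\nabla u_k=\nabla\bar u_k$ and $|\nabla u_k|\le H$ at $y$.
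- If $y\in Q_i$, then $\nabla w_{ik}(y)=0$ and $\Phi_i^\pm(y)\notin Z_k$. So $|\nabla u_k|\le H\circ\Phi_i^++H\circ\Phi_i^-$ at $y$.

Use dominated convergence on $A\setminus P$, and (15) with $\phi=H^p1_{K_i^\pm}$ on $Q_i$. This gives

$$\limsup_k\int_{A\cap\{v_k>0\}}|\nabla u_k-\nabla u|^p\,dy\le C\int_PH^p\,dy. \tag{17}$$

As $\eta\to0$, the measure $|P|$ and the errors in (16) and (17) tend to $0$. A diagonal choice $\eta=\eta_k\to0$ proves the lemma. ∎

### Recovering the bulk energy

**Lemma 7.** *There are $\varphi_k\in W_0^{1,p}(A;\mathbb R^m)$ with $\varphi_k\to0$ in $L^p$ and*

$$\limsup_k\int_Af_k(y,\nabla u+\nabla\varphi_k)\,dy\le\int_Af_\infty(y,\nabla u)\,dy .$$

*Proof.* Fix $\eta\in(0,1)$. By (6) and Lebesgue's differentiation theorem, for a.e. $x\in A$ and all small $\rho<\eta$, the cube $Q=Q_\rho(x)\Subset A$ satisfies

$$\limsup_k\mathbf m^b_k(\nabla u,Q)\le\int_Q\big(f_\infty(y,\nabla u)+\eta\big)\,dy .$$

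By (T5) there are finitely many disjoint such cubes $Q_i$ with $\int_{A\setminus\bigcup Q_i}|\nabla u|^p\le\eta$. On each $Q_i$ let $\varphi_k$ be a competitor for $\mathbf m^b_k(\nabla u,Q_i)$ that is optimal up to $1/k$. Put $\varphi_k=0$ elsewhere. Then

$$\limsup_k\int_Af_k(y,\nabla u+\nabla\varphi_k)\,dy\le\int_Af_\infty(y,\nabla u)\,dy+\eta(|A|+c_2).$$

By (F), $\limsup_k\|\nabla\varphi_k\|_p$ is bounded independently of $\eta$. Poincaré's inequality on each cube gives $\|\varphi_k\|_p\le C\eta\|\nabla\varphi_k\|_p$. A diagonal choice of $\eta$ finishes the proof. ∎

### Conclusion

Take $(u_k,v_k)$ from Lemma 6 and $\varphi_k$ from Lemma 7. Then $(u_k+\varphi_k,v_k)\to(u,1)$ in measure on $A$, and $\nabla\varphi_k$ is bounded in $L^p$ by (F). We have $\psi(v_k)\le1_{\{v_k>0\}}$. So (3) with $E=A\cap\{v_k>0\}$, together with Lemma 6, gives

$$\int_A\psi(v_k)f_k(y,\nabla u_k+\nabla\varphi_k)\,dy\le\int_Af_k(y,\nabla u+\nabla\varphi_k)\,dy+o(1).$$

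Adding $G_k(v_k,A)$ and using the two lemmas, we obtain

$$\limsup_kF_k(u_k+\varphi_k,v_k,A)\le F(u,1,A).$$

This is the upper bound. The subsequence chosen in §3 does not depend on $A$, so the theorem is proved. ∎
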